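\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}{Notation}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\ii}{\mathsf{i}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[An ELSV-type formula for the BMS numbers]{An ELSV-type formula and optimal quasi-polynomiality for Bousquet-M\'elou--Schaeffer numbers}
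\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an ELSV-type formula for the Bousquet-M\'elou--Schaeffer numbers, of the kind predicted by Bychkov, Dunin-Barkowski, and Shadrin. Its cohomological field theory is a Givental transform of the sum of a rank one theory and a limit of translations of Witten's $m$-spin class. We deduce a sharp form of quasi-polynomiality. In genus $g$, for partitions with $n$ parts, the normalized numbers form a rational function of degree $3g-3+n$ with an explicit leading term. Its poles are simple and lie at $\mu_i=j/m$, where $1\le j\le 2g-1$ and $m\nmid j$. For $n\geq 2$ we show that every one of these poles occurs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Bousquet-M\'elou--Schaeffer numbers}
The Bousquet-M\'elou--Schaeffer (BMS) numbers count factorizations of a permutation into $m$ factors of unrestricted cycle types. In this paper $m\geq2$ is a fixed integer.

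\begin{definition}
Let $\mu=(\mu_1,\dots,\mu_n)$ be a partition. Consider the tuples $(\tau_1,\dots,\tau_m)$ in $S_{|\mu|}$ that generate a transitive subgroup, have product of cycle type $\mu$, and have $(m-1)|\mu|+2-2g-n$ cycles altogether. The connected BMS number $b^\circ_{g,\mu}$ is the number of such tuples multiplied by $|\Aut(\mu)|/|\mu|!$.
\end{definition}

\begin{notation}
We write $(a)_b=a(a-1)\cdots(a-b+1)$, and we always assume that $n\geq 1$ and $2g-2+n>0$. We set
\begin{equation}
\hat b_{g,n}(\mu)\coloneqq b^\circ_{g,\mu}\Big/\prod_{i=1}^n\binom{m\mu_i-1}{\mu_i},
\qquad
\Delta_N(k)\coloneqq\prod_{1\le j\le N,\ m\nmid j}(mk-j).
\end{equation}
\end{notation}

In this notation the genus zero formula of~\cite{BS} reads $\hat b_{0,n}=m\,((m-1)|\mu|-1)_{n-3}$.

\subsection{Weighted Hurwitz numbers and topological recursion}
Let $\cP$ be the space of polynomials $P(z)$ of degree exactly $m$ with $P(0)=1$. The weighted Hurwitz numbers $b^\circ_{g,\mu}(P)$ are defined by
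\begin{equation}
\log\sum_\lambda\frac{\dim\lambda}{|\lambda|!}\,s_\lambda(p)\prod_{(i,j)\in\lambda}P(\hbar(j-i))
=\sum_{g,\mu}\frac{\hbar^{2g-2+\ell(\mu)+|\mu|}}{|\Aut(\mu)|}\,b^\circ_{g,\mu}(P)\prod_i p_{\mu_i}.
\end{equation}
They are polynomials in the coefficients of $P$, and $P=(1+z)^m$ gives the BMS numbers. For generic $P$, Alexandrov, Chapuy, Eynard, and Harnad~\cite{ACEH} showed that they are computed by the topological recursion on the curve
\begin{equation}\label{eq:curve}
x=\frac{P(z)}{z},\qquad y=\frac zx,\qquad \omega_{0,1}=-y\,dx,\qquad \omega_{0,2}=\frac{dz_1dz_2}{(z_1-z_2)^2}.
\end{equation}
The results of~\cite{Eyn,DOSS} then express them through a cohomological field theory (CohFT). This last step is not available for the BMS numbers. There $m-1$ critical points of $x$ merge at $z=-1$, together with the poles of $y$.

\subsection{Combinatorial structure of the BMS numbers}
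The main theorem of Bychkov, Dunin-Barkowski, and Shadrin~\cite[Theorem 6.1]{BDS} says that $\hat b_{g,n}(\mu)\prod_i\Delta_N(\mu_i)$ is a polynomial for $N=\max(m-1,\,4g+2n-5)$. They predicted in~\cite[Section 2.1]{BDS} that this reflects an ELSV-type formula, whose CohFT is a Givental transform of Witten's $m$-spin class plus a trivial theory, with deformed dilaton leaves.

We prove such a formula for every $P\in\cP$ (Theorem~\ref{th:elsv}) and describe its CohFT explicitly in the BMS case (Theorem~\ref{th:structure}). The prediction turns out to be correct provided that one passes to a limit in the dilaton leaves. \emph{From this we derive our main result, Theorem~\ref{th:main}:}
\begin{equation}\label{eq:main}
b^\circ_{g,\mu}=\mathrm{Poly}_{g,n}(\mu_1,\dots,\mu_n)\prod_{i=1}^n\frac{1}{\Delta_{2g-1}(\mu_i)}\binom{m\mu_i-1}{\mu_i},
\end{equation}
\emph{where $\mathrm{Poly}_{g,n}$ is a polynomial of degree exactly $3g-3+n+n\deg\Delta_{2g-1}$, and for $n\geq2$ no factor of the denominator can be removed.}

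Thus the denominator does not depend on $n$. The theorem also gives the leading term and restricts the poles that can occur simultaneously. For $n=1$ formula~\eqref{eq:main} holds as well, but we prove that a factor is necessary only for $j\in\{2g-2,2g-1\}$. This always includes the largest $j$ in the product.

\begin{remark}
For $m=2$, formula~\eqref{eq:main} with its degree is due to Do and Norbury~\cite{DN}, and a Givental-type decomposition of the correlators follows from~\cite{CN}. For general $m$, closed formulas for the $n$-point functions and their topological recursion were obtained in~\cite{BDKS1,BDKS2}. The bound $2g-1$ can also be extracted from these closed formulas, and we use them in Lemma~\ref{lem:minimal}. Limits of topological recursion are studied in~\cite{BBCKS} at the level of differentials, whereas we need limits of cohomology classes.

The point $z=-1$ has type $(r,s)=(m,1)$. The classes $\Theta^{r,s}$ of~\cite{BCGS} correspond to a different recursion at such a point when $m>2$. A CohFT for the Bouchard--Eynard recursion on the model curves $x=z^r$, $y=z^{s-r}$ is announced in~\cite{CH} as forthcoming work of Bouchard and Chidambaram. We do not use it, and we do not treat arbitrary spectral curves.
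\end{remark}

\begin{remark}
Unlike the proof in~\cite{BDS}, ours is geometric. We show that the CohFT of~\eqref{eq:curve} has no poles in codimension one in $\cP$, and conclude by Hartogs' theorem. The idea of comparing a CohFT near the discriminant with a shifted Witten class goes back to~\cite{PPZ,Janda}. The second local model that we need is that of Kazarian and Norbury~\cite{KN,CGG}.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{sec:cohft} attaches CohFTs to a holomorphic function and treats the two local models. Section~\ref{sec:elsv} contains the ELSV-type formula. In Section~\ref{sec:xi} we choose a basis of functions on the spectral curve, and in Section~\ref{sec:main} we prove the main theorem. Appendix~\ref{sec:app} contains the non-vanishing statement behind its optimality.

\section{Cohomological field theories on the spectral curve}\label{sec:cohft}

Our CohFTs have complex coefficients and are not required to have a unit.

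\subsection{Frames}
Let $x$ be a holomorphic function on an open subset of $\C$ with $M$ critical points, counted with multiplicities. By a \emph{form} we mean a germ of a holomorphic $1$-form along the critical set. We use K.~Saito's higher residue pairing
\begin{equation}
G(\theta,\theta')\coloneqq\sum_{k\geq0}u^k\sum_{dx(o)=0}\Res_{o}\ \theta\,\Bigl(-\frac d{dx}\Bigr)^k\frac{\theta'}{dx}.
\end{equation}
Its coefficients are contour integrals, so they vary holomorphically in families. Its constant term is nondegenerate on forms modulo multiples of $dx$. Integration by parts gives
\begin{equation}\label{eq:parts}
G(F\,dx,\theta')=u\,G(dF,\theta')\qquad\text{for holomorphic }F.
\end{equation}

We call $x$ \emph{Morse} if its critical points $o_1,\dots,o_M$ are simple. In that case we write $x=x(o_i)+\zeta_i^2/2$ near $o_i$. For $\theta=\sum_k\theta_k\zeta_i^kd\zeta_i$ we put $\langle\theta\rangle_i\coloneqq\sum_k(2k-1)!!\,\theta_{2k}u^k$. A check on monomials shows that
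\begin{equation}\label{eq:factor}
G(\theta,\theta')=\sum_i\langle\theta\rangle_i(u)\,\langle\theta'\rangle_i(-u).
\end{equation}

\begin{definition}
A \emph{frame} is an $M$-dimensional space $V$ of forms on which $G$ is independent of $u$ and nondegenerate. We denote this restriction by $\eta$. For a form $\theta$ we define $\theta^V\in V[[u]]$ by $\eta(\theta^V,v)=G(\theta,v)$ for all $v\in V$. The \emph{transition map} $S(u)$ from $V$ to another frame $V'$ is $v\mapsto v^{V'}$.
\end{definition}

Note that $\theta^V(0)\equiv\theta$ modulo $dx$. For Morse $x$ the forms $d\zeta_i$, each extended by zero to the other critical points, span a frame $V_0$, and $\theta^{V_0}=\sum_i\langle\theta\rangle_i\,d\zeta_i$. For
\begin{equation}\label{eq:normal}
x=\frac{t^r}r+\sum_{a=0}^{r-2}s_at^a
\end{equation}
the forms $e_a=t^adt$, $0\le a\le r-2$, span a frame $V_r$, because the terms of $G(e_a,e_b)$ with $k\geq1$ have no residue at infinity. If $s=0$, then~\eqref{eq:parts} gives
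\begin{equation}\label{eq:dtj}
(dt^j)^{V_r}=\begin{cases}j(j-r)\cdots(a+1)\,u^qe_a,& j=rq+a+1,\ 0\le a\le r-2,\\ 0,& r\mid j.\end{cases}
\end{equation}
Frames on disjoint parts of the critical set can be added. All frames below belong to holomorphic families in which the generic $x$ is Morse.

\begin{lemma}\label{lem:S}
We have $\eta(S(u)v,S(-u)w)=\eta(v,w)$ and $\theta^{V'}=S\theta^V$. The maps $S^{\pm1}$ vary holomorphically in families.
\end{lemma}

\begin{proof}
By continuity we may assume that $x$ is Morse. For $V'=V_0$ the first identity is~\eqref{eq:factor}, and it makes $S$ invertible. Equation~\eqref{eq:factor} also gives $\eta(\theta^V,v)=\eta(\theta^{V_0}(u),S(-u)v)$, that is, $\theta^V=S^{-1}\theta^{V_0}$. The general case follows by composition. Finally, $S$ is holomorphic by its definition, and $S(u)^{-1}$ is the adjoint of $S(-u)$.
\end{proof}

\subsection{The Givental action}
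For a CohFT $\Omega'$ on $V'$, let $S^*\Omega'$ be Givental's sum over stable graphs. It has $\Omega'$ at the vertices, $S(\psi)$ on the legs, and the bivector
\begin{equation}\label{eq:edge}
\frac{\eta^{-1}_{V'}-S(\psi)\,\eta_V^{-1}\,S(\psi')^{T}}{\psi+\psi'}
\end{equation}
on the edges. It is a CohFT on $V$, and $(S'S)^*=S^*S'^*$, see~\cite[Section 2]{PPZ}. For $f\in\C[[u]]$ with $f(0)\neq0$, define a CohFT of rank one by
\begin{equation}
\cK[f]_{g,n}\coloneqq f(0)^{2-2g-n}\exp\Bigl(\sum_{k\geq1}\sigma_k\kappa_k\Bigr),\qquad
\exp\Bigl(-\sum_{k\geq1}\sigma_ku^k\Bigr)=\frac{f(u)}{f(0)}.
\end{equation}

\begin{definition}
Let $x$ be Morse, let $V$ be a frame, and let $S$ be the transition map from $V$ to $V_0$. For $f\in V[[u]]$ such that the form $f(0)$ vanishes at no critical point, set
$\Omega^V[f]\coloneqq S^*\bigoplus_i\cK[(Sf)_i]$.
\end{definition}

\begin{lemma}\label{lem:rules}
We have $\Omega^V[f]=S^*\Omega^{V'}[Sf]$ for any two frames, and $\Omega^V[cf]_{g,n}=c^{2-2g-n}\Omega^V[f]_{g,n}$ for $c\in\C^*$. The Taylor series in $\delta\in V[[u]]$ of $\Omega^V[f-\delta]$ is
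\begin{equation}\label{eq:transl}
\Omega^V[f-\delta]_{g,n}(\,\cdot\,)=\sum_{l\geq0}\frac1{l!}\pi_{l*}\,\Omega^V[f]_{g,n+l}\bigl(\,\cdot\,,\psi_{n+1}\delta(\psi_{n+1}),\dots,\psi_{n+l}\delta(\psi_{n+l})\bigr),
\end{equation}
where $\pi_l\colon\oM_{g,n+l}\to\oM_{g,n}$ is the forgetful map.
\end{lemma}

\begin{proof}
The first claim is the group law, and the second holds because $2g-2+n$ is additive over the vertices of a graph. The theory $\cK[f]$ is the translation of the trivial CohFT by $u(1-f)$. So~\eqref{eq:transl} says that translations add up and are intertwined by $S^*$, see~\cite[Section 2]{PPZ}. Translations are taken there to be divisible by $u^2$, but for formal series in $\delta$ divisibility by $u$ suffices. Indeed, $\psi_{n+1}\cdots\psi_{n+l}$ already vanishes on every stratum with a component contracted by $\pi_l$.
\end{proof}

\subsection{Two local models}
Let $W^r_{g,n}(a_1,\dots,a_n)$, $0\le a_i\le r-2$, be Witten's $r$-spin class, normalized as in~\cite{PPZ}. It has pure complex degree
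\begin{equation}
D=\frac{(r-2)(g-1)+\sum_ia_i}{r}
\end{equation}
and vanishes unless $D\in\Z_{\geq0}$. Put $\sW^r_{g,n}(e_{a_1},\dots,e_{a_n})\coloneqq(-r)^DW^r_{g,n}(a_1,\dots,a_n)$. Let $K^{(r)}_d$ be the degree $d$ part of $\cK\bigl[\sum_{i\geq0}1\cdot(r+1)\cdots(ri+1)\,u^i\bigr]$. We use two known results.
\begin{enumerate}
\item[(W)] For Morse $x$ of the form~\eqref{eq:normal}, the CohFT $\Omega^{V_r}[e_0]$ is the shift of $\sW^r$ to the corresponding point of the $A_{r-1}$ Frobenius manifold. In particular, it is polynomial in $s$ and equals $\sW^r$ at $s=0$. This is Teleman's theorem~\cite{Tel} for the shifted Witten class~\cite{PPZ}, with the $R$-matrix written as a stationary phase expansion~\cite[Section 7]{DNOPS}.
\item[(K)] We have $K^{(2)}_d=0$ on $\oM_{g,n}$ for $d>2g-2+n$ and $n\geq1$. This was conjectured in~\cite{KN} and proved in~\cite[Corollary C]{CGG}. Equivalently, $\cK[\mathsf k_\epsilon]$ is polynomial in $\epsilon$, where $\mathsf k_\epsilon\coloneqq\sum_{i\geq0}(2i+1)!!\,\epsilon^{-i-1}u^i$.
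\end{enumerate}
For $x$ as in~\eqref{eq:normal} and $f\in V_r[[u]]$, let $\nu(s,f)$ be the product of the values of $f(0)/dt$ at the critical points, taken with multiplicities. It is a polynomial in $s$ and $f(0)$.

\begin{proposition}\label{prop:models}
\begin{enumerate}
\item[(a)] The classes $\Omega^{V_r}[f]$ extend holomorphically to all $(s,f)$ with $\nu(s,f)\ne0$. If $s=0$ and $\delta(0)$ has no $e_0$-component, then $\Omega^{V_r}[e_0-\delta]$ is given by~\eqref{eq:transl} with $\sW^r$ on the right, and the sum is finite.
\item[(b)] The classes $\cK[\mathsf k_\epsilon-\delta]$ extend holomorphically to all $(\epsilon,\delta)$ with $\epsilon\delta(0)\neq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Fix $(g,n)$. By construction there is an $L$ such that $\nu^L\,\Omega^{V_r}[f]_{g,n}$ is a polynomial in finitely many coefficients of $f$, of degree bounded independently of $s$. By~\eqref{eq:transl} and (W), its Taylor coefficients at $f=e_0$ are polynomials in $s$. Hence it is a polynomial in $(s,f)$.

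For $s=0$ and $\delta$ as stated we have $\nu=1$, so $\Omega^{V_r}[e_0-\delta]_{g,n}$ is a polynomial in $\delta$ and equals its Taylor series. The sum is finite because a term $u^qe_a$ of $\delta$ raises the degree of the class by $q+a/r\geq1/r$.

(b) For large $L$ the class $(1-\epsilon\delta(0))^L\,\cK[\mathsf k_\epsilon-\delta]_{g,n}$ is a polynomial in $\delta$ and $\epsilon^{\pm1}$. By~\eqref{eq:transl} and (K), it contains no negative powers of $\epsilon$.
\end{proof}

\section{ELSV-type formula for the BMS numbers}\label{sec:elsv}

\subsection{The generic case}
For the curve~\eqref{eq:curve} we have $dx=A(z)\,dz/z^2$, where $A=zP'-P$ has $m$ roots, all nonzero. Put
\begin{equation}
X\coloneqq\frac1x,\qquad\phi_a\coloneqq z^{a-2}dz\quad(0\le a\le m-1),\qquad V\coloneqq\langle\phi_0,\dots,\phi_{m-1}\rangle.
\end{equation}
The space $V$ is a frame for every $P\in\cP$. Indeed, the $\phi_a$ form a basis modulo $dx$. For $k\geq1$ the function $(d/dx)^k(\phi_a/dx)$ is $O(z^2)$ at $0$ and $O(z^{-m})$ at $\infty$, so the corresponding terms of $G$ vanish by the residue theorem. Let $\{\phi^a\}$ be the basis dual to $\{\phi_a\}$ with respect to $\eta$.

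We call $P$ \emph{generic} if $P$ and $A$ have simple roots, as they do for $P=1+z^m$. We then set $\Omega^P\coloneqq\Omega^V[(dy)^V]$ and
\begin{equation}\label{eq:doss}
\omega_{g,n}\coloneqq(-1)^nd_1\cdots d_n\sum_{a,k}\int_{\oM_{g,n}}\Omega^P_{g,n}(\phi^{a_1},\dots,\phi^{a_n})\prod_{i=1}^n\psi_i^{k_i}\Bigl(-\frac d{dx_i}\Bigr)^{k_i}\frac{\phi_{a_i}}{dx}(z_i).
\end{equation}
By~\cite{Eyn,DOSS}, these are the differentials of the topological recursion on~\eqref{eq:curve}. The sign convention is the one where $\omega_{0,3}=\sum_i\Res_{o_i}\prod_{l=1}^3\omega_{0,2}(\cdot,z_l)/(dx\,dy)$. To compare with the usual statement, let $\chi_i$ be the primitive of $\omega_{0,2}(o_i,\cdot)/d\zeta_i$ that vanishes at $\infty$. The forms $-\chi_i\,dx$ are an orthonormal basis of $V$, the inverse $R$-matrix of the curve is $(\langle-\chi_idx\rangle_j)$, and its dilaton leaves are given by $\langle dy\rangle_j$.

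By~\cite[Theorem 1.1]{ACEH}, see also~\cite{BDKS2}, for generic $P$ the expansion at $z_1=\dots=z_n=0$ is
\begin{equation}\label{eq:aceh}
\omega_{g,n}=\sum_{\mu_1,\dots,\mu_n\geq1}b^\circ_{g,\mu}(P)\prod_{i=1}^ndX_i^{\mu_i}.
\end{equation}

\subsection{Extension to all polynomials}

\begin{theorem}\label{th:elsv}
The CohFTs $\Omega^P$ extend holomorphically to all $P\in\cP$ and consist of tautological classes. For every $P\in\cP$ equations~\eqref{eq:doss} and~\eqref{eq:aceh} hold, and
\begin{equation}\label{eq:elsv}
b^\circ_{g,\mu}(P)=\int_{\oM_{g,n}}\Omega^P_{g,n}\bigl(\Phi_{\mu_1}(\psi_1),\dots,\Phi_{\mu_n}(\psi_n)\bigr),
\end{equation}
where
\begin{equation}
\Phi_l(\psi)\coloneqq\sum_{k=0}^{l-1}\sum_{a=0}^{m-1}(l-1)_k\,\bigl([z^{l-k-a}]P^{l-k-1}\bigr)\,\psi^k\phi^a .
\end{equation}
For the BMS numbers the coefficient in parentheses is $\binom{m(l-k-1)}{l-k-a}$.
\end{theorem}

\begin{proof}
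Suppose first that $P_0\in\cP$ has no root of multiplicity at least $3$. Let $o$ be a critical point of $P_0/z$ of multiplicity $r-1$. For $P$ close to $P_0$, the function $x$ takes the form~\eqref{eq:normal} near $o$, with $t$ and $s$ holomorphic in $P$ (the versal unfolding of $t^r$). Let $V'$ be the sum over all $o$ of the frames $V_r$. For generic $P$ close to $P_0$, Lemmata~\ref{lem:S} and~\ref{lem:rules} give
\begin{equation}\label{eq:local}
\Omega^P=S^*\bigoplus_o\Omega^{V_r}[(dy)^{V_r}],
\end{equation}
where $S$ is holomorphic in $P$. We check that every summand is holomorphic at $P_0$.

If $x(o)\ne0$, then $y$ is holomorphic near $o$, and $dy=dz/x\neq0$ at $o$. Thus $\nu\neq0$, and Proposition~\ref{prop:models}(a) applies.

If $x(o)=0$, then $o$ is a double root of $P_0$, so $r=2$. Write $x=(t^2-\epsilon)/2$, where $\epsilon$ is holomorphic in $P$ and vanishes at $P_0$. Let $t\,w(t^2)$ be the odd part of $z$ as a function of $t$, so that $w(0)\ne0$. The odd part of $y$ is
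\begin{equation}
\frac{2t\,w(t^2)}{t^2-\epsilon}=-2w(\epsilon)\Bigl(\frac t{\epsilon-t^2}+\text{a function holomorphic in $t$ and $P$}\Bigr).
\end{equation}
Hence $\langle dy\rangle=-2w(\epsilon)(\mathsf k_\epsilon-\delta)$ with $\delta$ holomorphic in $P$, and Proposition~\ref{prop:models}(b) applies.

So $\Omega^P_{g,n}$ is holomorphic outside the set of polynomials with a root of multiplicity at least $3$. This set has codimension at least two in $\cP$, and $\Omega^P_{g,n}$ takes values in a finite-dimensional vector space. By Hartogs' theorem it is holomorphic on all of $\cP$. The CohFT axioms, the property of being tautological, and~\eqref{eq:aceh} persist by continuity.

It remains to expand~\eqref{eq:doss}. We have $-d/dx=X^2d/dX$, and for $l\geq1$
\begin{equation}
[X^l]\frac{\phi_a}{dx}=-\Res_{z=0}x^{l-1}\phi_a=-[z^{l-a}]P^{l-1}.
\end{equation}
This gives~\eqref{eq:elsv}.
\end{proof}

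Let $F_1,\dots,F_n$ be germs of holomorphic functions along the critical set. Integrating by parts in~\eqref{eq:doss} and using $\theta^V=\sum_aG(\theta,\phi_a)\phi^a$, we obtain
\begin{equation}\label{eq:test}
\sum\Res_{z_1}\cdots\Res_{z_n}\ \omega_{g,n}\prod_{i=1}^nF_i(z_i)=\int_{\oM_{g,n}}\Omega^P_{g,n}\bigl((dF_1)^V(\psi_1),\dots,(dF_n)^V(\psi_n)\bigr),
\end{equation}
where each residue is summed over the critical points.

\subsection{The BMS case}
From now on $P=(1+z)^m$. The critical points are $-1$ and $z_\bullet\coloneqq1/(m-1)$. Near $z_\bullet$ we write $x=x(z_\bullet)+\zeta^2/2$. Near $-1$ we write $x=t^m/m$, and Lagrange inversion gives
\begin{equation}
z=-1+\sum_{k\geq1}c_kt^k,\qquad c_k=\frac{(-1)^{k-1}}k\binom{k/m}{k-1}c_1^k,\qquad c_1^m=-\frac1m.
\end{equation}
Let $S$ be the transition map from $V$ to $V_m\oplus\C\,d\zeta$. With $(dt^j)^{V_m}$ given by~\eqref{eq:dtj}, define
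\begin{align}
T_\epsilon(u)&\coloneqq-u\sum_{\substack{k\geq1,\ i\geq0\\(k,i)\neq(1,0)}}\frac{c_k}{c_1}\,(m\epsilon)^{-i}\,(dt^{k+mi})^{V_m},\label{eq:T}\\
\Upsilon^\epsilon_{g,n}(\,\cdot\,)&\coloneqq\Bigl(-\frac\epsilon{c_1}\Bigr)^{2g-2+n}\sum_{l\geq0}\frac1{l!}\pi_{l*}\sW^m_{g,n+l}\bigl(\,\cdot\,,T_\epsilon(\psi_{n+1}),\dots,T_\epsilon(\psi_{n+l})\bigr).\label{eq:Ups}
\end{align}
Only finitely many terms contribute, so $\Upsilon^\epsilon_{g,n}$ is a Laurent polynomial in $\epsilon$.

\begin{theorem}\label{th:structure}
The classes $\Upsilon^\epsilon_{g,n}$ are polynomials in $\epsilon$. Their constant terms form a CohFT $\Upsilon$, and the CohFT of the BMS numbers is
\begin{equation}\label{eq:structure}
\Omega^{(1+z)^m}=S^*\bigl(\Upsilon\oplus\cK[\langle dy\rangle_{z_\bullet}]\bigr).
\end{equation}
Moreover,
\begin{equation}\label{eq:bound}
\int_{\oM_{g,n}}\Upsilon_{g,n}(e_{a_1},\dots,e_{a_n})\prod_{i=1}^n\psi_i^{q_i}=0\qquad\text{unless}\qquad\sum_{i=1}^n(mq_i+a_i)\le2g-2.
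\end{equation}
\end{theorem}

\begin{proof}
Take $P_\epsilon=(1+z)^m-\epsilon z$. This replaces $x$ by $x-\epsilon$, so it changes neither the frames nor $S$. For small $\epsilon\neq0$ the roots of $P_\epsilon$ are simple, so~\eqref{eq:local} holds at $P_\epsilon$. Near $-1$ we have
\begin{equation}
y_\epsilon=\frac z{x-\epsilon}=-\frac z\epsilon\sum_{i\geq0}\Bigl(\frac{t^m}{m\epsilon}\Bigr)^i,
\qquad\text{hence}\qquad
(dy_\epsilon)^{V_m}=-\frac{c_1}\epsilon\Bigl(e_0-\frac{T_\epsilon(u)}u\Bigr).
\end{equation}
By Proposition~\ref{prop:models}(a), the summand of~\eqref{eq:local} at $-1$ is $\Upsilon^\epsilon$. Therefore
\begin{equation}
\Upsilon^\epsilon\oplus\cK[\langle dy_\epsilon\rangle_{z_\bullet}]=(S^{-1})^*\Omega^{P_\epsilon}.
\end{equation}
The right hand side is holomorphic at $\epsilon=0$ by Theorem~\ref{th:elsv}. This proves the polynomiality and~\eqref{eq:structure}.

In~\eqref{eq:Ups}, the term $(k,i)$ of $T_\epsilon$ carries the factor $\epsilon^{-i}$ and raises the degree of the class by $i+(k-1)/m$. So the constant term of $\Upsilon^\epsilon_{g,n}(e_{a_1},\dots,e_{a_n})$ lies in degrees at least $D+2g-2+n$. The integral in~\eqref{eq:bound} can thus be nonzero only if $D+2g-2+n+\sum q_i\le3g-3+n$, which is the stated inequality.
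\end{proof}

\begin{remark}
The limit $\epsilon\to0$ is essential. By~\eqref{eq:bound} we have $\Upsilon_{0,3}=0$, whereas the classes $\Upsilon^\epsilon_{0,3}$ with $\epsilon\neq0$ define a product with a unit.
\end{remark}

As a by-product, the relations (K) extend to all spins.

\begin{corollary}
For all $m\geq2$, $n\geq1$, and $d>2g-2+n$ we have $W^m_{g,n}(a_1,\dots,a_n)\cdot K^{(m)}_d=0$.
\end{corollary}

\begin{proof}
The coefficient of $\epsilon^{2g-2+n-d}$ in~\eqref{eq:Ups} vanishes. Its part of degree $D+d$ involves only the terms of~\eqref{eq:T} with $k=1$, and these are proportional to the unit $e_0$ of $\sW^m$. By the projection formula, this part is a nonzero multiple of $W^m_{g,n}(a)K^{(m)}_d$.
\end{proof}

\section{Functions on the spectral curve}\label{sec:xi}

Put
\begin{equation}
\cD\coloneqq X\frac d{dX}=\frac{z(1+z)}{1-(m-1)z}\,\frac d{dz},\qquad\xi_\bullet\coloneqq\frac1{1-(m-1)z}.
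\end{equation}
For $j\geq1$ with $m\nmid j$, let $\xi_j$ be the principal part of $t^{-j}$ at $z=-1$. It is a polynomial in $1/(1+z)$ without constant term.

\begin{proposition}\label{prop:xi}
Each function $(d/dx)^k(\phi_a/dx)$ is a linear combination of the functions $\xi_j$ and $\cD^{k'}\xi_\bullet$, $k'\geq0$. There are constants $\alpha_j\neq0$ such that for all $l\geq1$
\begin{equation}
[X^l]\,\cD^k\xi_\bullet=l^k\binom{ml-1}l,\qquad[X^l]\,\xi_j=\frac{\alpha_j}{ml-j}\binom{ml-1}l.
\end{equation}
\end{proposition}

\begin{proof}
All these functions vanish at $\infty$ and have poles only at $-1$ and $z_\bullet$, so they are determined by their principal parts. The principal part of $\phi_a/dx$ contains no $t^{-j}$ with $m\mid j$ and no even power of $\zeta$. Differentiation in $x$ preserves both properties. The function $\cD^k\xi_\bullet$ is regular at $-1$, and its principal part at $z_\bullet$ is odd in $\zeta$ and of order $2k+1$. This proves the first claim.

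Next, $[X^l]\xi_\bullet=\Res_{z=0}(1+z)^{ml-1}z^{-l-1}dz=\binom{ml-1}l$. Since $m\cD t^{-j}=jt^{-j}$, the function $(m\cD-j)\xi_j$ is regular at $-1$. It vanishes at $\infty$ and has at most a simple pole at $z_\bullet$, so it equals $\alpha_j\xi_\bullet$ for some constant $\alpha_j$. This gives the second formula, and $\alpha_j\neq0$ because $\xi_j$ is not constant.
\end{proof}

By~\eqref{eq:doss} and Proposition~\ref{prop:xi}, there is a unique finite expansion
\begin{equation}\label{eq:expansion}
\omega_{g,n}=d_1\cdots d_n\sum_{I\subset\{1,\dots,n\}}\ \sum_{j,k}C_{I,j,k}\prod_{i\in I}\xi_{j_i}(z_i)\prod_{i\notin I}(\cD^{k_i}\xi_\bullet)(z_i).
\end{equation}
By~\eqref{eq:aceh} it follows that
\begin{equation}\label{eq:fractions}
\hat b_{g,n}(\mu)=\sum_{I,j,k}C_{I,j,k}\prod_{i\in I}\frac{\alpha_{j_i}}{m\mu_i-j_i}\prod_{i\notin I}\mu_i^{k_i}.
\end{equation}
In particular, $\hat b_{g,n}$ is a rational function. It has a pole along $m\mu_1=j$ if and only if $\Res_{z_1=-1}t_1^j\,\omega_{g,n}\ne0$.

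\section{Quasi-polynomiality of the BMS numbers}\label{sec:main}

We first study a pole in the smallest genus in which it can appear. Define polynomials $\gamma_h(k)$ by Stirling's expansion
\begin{equation}\label{eq:gamma}
E_k(N)^m\sim\sum_{h\geq0}\gamma_h(k)N^{mk-2h},\qquad E_k(N)\coloneqq\frac{\Gamma(N+\frac{1+k}2)}{\Gamma(N+\frac{1-k}2)}.
\end{equation}

\begin{lemma}\label{lem:minimal}
Let $j\geq1$, $m\nmid j$, and $h=\lfloor j/2\rfloor+1$. Then $\hat b_{h,1}$ has a pole at $j/m$. The form $\beta(z)\coloneqq\Res_{z_1=-1}t_1^j\,\omega_{h,2}(z_1,z)$ has its only pole at $-1$, and it does not vanish at $z_\bullet$.
\end{lemma}

\begin{proof}
Let $\cS(u)=(e^{u/2}-e^{-u/2})/u$. Let $\mathcal L_k$ be the linear map $u^r\mapsto\sum_{h'}\gamma_{h'}(k)\hbar^{2h'}(mk-2h')_r$. For $n=1,2$ the formula of~\cite[Section 3]{BDKS1} reads
\begin{equation}
\sum_g\hbar^{2g-2+n}b^\circ_{g,\mu}=\Bigl(\prod_{i=1}^n\frac{\mathcal L_{\mu_i}}{\mu_i}[z_i^{\mu_i}]\Bigr)\Bigl(w_n\prod_{i=1}^n\frac{e^{u_i\cS(\hbar u_i)z_i}}{\hbar u_i\cS(\hbar u_i)}\Bigr).
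\end{equation}
Here $\mathcal L_{\mu_i}$ acts on $u_i$, $w_1=1$, and
\begin{equation}
w_2=\exp\Bigl(\hbar^2u_1u_2\sum_{s\geq1}s\,\cS(s\hbar u_1)\cS(s\hbar u_2)(z_2/z_1)^s\Bigr)-1.
\end{equation}
Write $k=\mu_1$, and fix $l=\mu_2$ if $n=2$. The coefficient of genus $h$ is a finite sum of terms
\begin{equation}
\frac{\gamma_{h'}(k)R(k)}{k\,(k+s)!}\,(mk-2h')_{k+s+r},\qquad h'\le h,\quad s\geq0,\quad 2h'+s+r\geq1,
\end{equation}
where $R$ is a polynomial and the data $h',s,r,R$ do not depend on $k$. For large $k$, such a term divided by $\binom{mk-1}k$ is the rational function
\begin{equation}
\frac{\gamma_{h'}(k)R(k)}{k(k+1)\cdots(k+s)}\cdot\frac{(mk-2h')!}{(mk-1)!}\cdot\bigl((m-1)k-1\bigr)_{2h'+s+r-1}.
\end{equation}
It can have a pole at $j/m$ only if $2h'-1\geq j$, that is, if $h'=h$. The terms with $h'=h$ add up to
\begin{equation}\label{eq:topterms}
\frac{\gamma_h(k)}{k^2}\binom{mk-2h}{k-1}\quad(n=1),\qquad
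\frac{\gamma_h(k)}k\sum_{s=1}^l\frac sl\binom{ml}{l-s}\binom{mk-2h}{k+s}\quad(n=2).
\end{equation}
Since $(m-1)j/m\notin\Z$, the residue of $\hat b_{h,1}$ at $j/m$ is a nonzero multiple of $\gamma_h(j/m)$. It is nonzero by Proposition~\ref{prop:app}.

Now compare the two expressions in~\eqref{eq:topterms}. At $k=j/m$ the ratio
\begin{equation}
\binom{mk-2h}{k+s}\Big/\binom{mk-2h}{k-1}=\frac{((m-1)k-2h+1)_{s+1}}{(k+s)_{s+1}}
\end{equation}
equals $(-1)^{s+1}$ if $j=2h-1$, and $(-1)^{s+1}(k+s+1)/k$ if $j=2h-2$. By Lagrange inversion, $\frac sl\binom{ml}{l-s}=[X^l]z^s$. Summing over $s$, we find that $\beta$ is a nonzero multiple of
\begin{equation}
\frac{dz}{(1+z)^2}\quad(j\text{ odd}),\qquad\qquad\frac{k(1+z)+2}{(1+z)^3}\,dz\quad(j\text{ even}).
\end{equation}
Neither form vanishes at $z_\bullet>0$.
\end{proof}

\begin{theorem}\label{th:main}
Let $m\geq2$, $n\geq1$, and $2g-2+n>0$.
\begin{enumerate}
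\item[(i)] The function $\hat b_{g,n}$ is a linear combination of the products
\[
\prod_{i\in I}\frac1{m\mu_i-j_i}\prod_{i\notin I}\mu_i^{k_i},\qquad j_i\geq1,\quad m\nmid j_i,\quad k_i\geq0,
\]
in which $\sum k_i\le3g-3+n$, and $\sum_{i\in I}(j_i-1)\le2g-2$ whenever $I\neq\emptyset$. In particular, $\mathrm{Poly}_{g,n}\coloneqq\hat b_{g,n}\prod_i\Delta_{2g-1}(\mu_i)$ is a polynomial.
\item[(ii)] The part of $\hat b_{g,n}$ of degree $3g-3+n$ is
\[
m^{1-g}(m-1)^{3g-3+n}\int_{\oM_{g,n}}\frac1{\prod_{i=1}^n(1-\mu_i\psi_i)}.
\]
In particular, $\deg\mathrm{Poly}_{g,n}=3g-3+n+n\deg\Delta_{2g-1}$.
\item[(iii)] If $n\geq2$, then $\hat b_{g,n}$ has a pole along $m\mu_i=j$ for every $i$ and every $1\le j\le2g-1$ with $m\nmid j$. If $n=1$, the same holds for those $j$ that lie in $\{2g-2,2g-1\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply~\eqref{eq:test} to two kinds of test functions: $t^j$ near $-1$, and $\zeta^{2k+1}$ near $z_\bullet$, each extended by zero near the other point. By~\eqref{eq:structure} and Lemma~\ref{lem:S}, the right hand side of~\eqref{eq:test} is a sum over stable graphs. These have \emph{white} vertices, which carry $\Upsilon$, and \emph{black} vertices, which carry $\cK[\langle dy\rangle_{z_\bullet}]$.

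A leg with the test function $\zeta^{2k+1}$ is attached to a black vertex and carries $(2k+1)!!\,\psi^k$. A leg with $t^j$ is attached to a white vertex and carries a multiple of $\psi^qe_a$, where $mq+a=j-1$. By~\eqref{eq:bound}, in a graph with a nonzero contribution every white vertex $v$ satisfies
\begin{equation}\label{eq:white}
\sum_{\text{legs $i$ at $v$}}(j_i-1)\le2g_v-2.
\end{equation}
In particular, white vertices have positive genus.

(i) Fix $I$ and $j$ in~\eqref{eq:expansion}, and choose $k$ with $C_{I,j,k}\ne0$ and $\sum k_i$ maximal. Test with $t^{j_i}$ for $i\in I$ and with $\zeta^{2k_i+1}$ for $i\notin I$. The left hand side of~\eqref{eq:test} is a nonzero multiple of $C_{I,j,k}$, so some graph contributes. For dimension reasons $\sum k_i\le3g-3+n$. If $I\neq\emptyset$, then summing~\eqref{eq:white} over the white vertices gives $\sum_{i\in I}(j_i-1)\le2g-2$. The claim follows from~\eqref{eq:fractions}.

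(ii) By (i), only the terms with $I=\emptyset$ and $\sum k_i=3g-3+n$ have degree $3g-3+n$. For these only the graph with one vertex and no edges contributes. Put $x_\bullet=x(z_\bullet)$ and $\lambda=(d\zeta/dz)(z_\bullet)$. Then $\lambda^2=x''(z_\bullet)=x_\bullet(m-1)^3/m$ and $(dy/d\zeta)(z_\bullet)=1/(\lambda x_\bullet)$. The leading term of $\cD^k\xi_\bullet$ at $z_\bullet$ is $-\lambda x_\bullet^k(2k-1)!!\,\zeta^{-2k-1}/(m-1)$. So~\eqref{eq:test} becomes
\begin{equation}
C_{\emptyset,k}\,\frac{\lambda^nx_\bullet^{3g-3+n}}{(m-1)^n}=(\lambda x_\bullet)^{2g-2+n}\int_{\oM_{g,n}}\prod_i\psi_i^{k_i}.
\end{equation}
This is the stated formula.

(iii) By symmetry we take $i=1$. Let $h=\lfloor j/2\rfloor+1\le g$. The case $n=1$, where $h=g$, and the case $(g,n)=(h,2)$ are covered by Lemma~\ref{lem:minimal}. In the remaining cases $(g-h,n)$ is stable. Put $k=3(g-h)-3+n$ and test with
\[
F_1=t^j,\qquad F_2=\zeta^{2k+1},\qquad F_3=\dots=F_n=\zeta.
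\]
It suffices to show that the result is nonzero.

By~\eqref{eq:white}, the white vertex $v$ with the first leg has genus at least $h$. The second leg is at a black vertex, so $v$ meets at least one edge, and the moduli space at $v$ has dimension at least $3h-1$. The other vertices therefore have total dimension at most $(3g-3+n)-1-(3h-1)=k$. Since the second leg carries $\psi^k$, equality must hold. Hence exactly one graph contributes: a white vertex of type $(h,2)$ joined by one edge to a black vertex of type $(g-h,n)$. The black half-edge carries no $\psi$-class, and the black vertex gives a nonzero multiple of
\[
\int_{\oM_{g-h,n}}\psi_2^k=\frac1{24^{g-h}(g-h)!}.
\]

It remains to evaluate the white vertex. Let $\theta\in V$ satisfy $S(0)\theta=d\zeta$. Then $\theta/dx$ is regular at $-1$, so $\theta=\chi\,dx$ with $\chi=c/(z-z_\bullet)$ and $c\neq0$. Contract~\eqref{eq:edge} with $d\zeta$ in the second slot and set $\psi'=0$. The result is $(d\zeta-S(\psi)\theta)/\psi$, and by~\eqref{eq:parts} its $V_m$-component is $-(d\chi)^{V_m}$. So the white vertex gives
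\begin{equation}\label{eq:whitevalue}
-\int_{\oM_{h,2}}\Upsilon_{h,2}\bigl((dt^j)^{V_m}(\psi_1),(d\chi)^{V_m}(\psi_2)\bigr).
\end{equation}

Now apply~\eqref{eq:test} to $\omega_{h,2}$, with the test functions $t^j$ and $\chi$, both supported near $-1$. By~\eqref{eq:white}, a contributing graph is a tree in which one white vertex has genus $h$ and carries both legs. Stability leaves only the graph with one vertex. Hence~\eqref{eq:whitevalue} equals
\[
-\Res_{z=-1}\chi\beta=\Res_{z=z_\bullet}\chi\beta=c\,\frac{\beta}{dz}(z_\bullet),
\]
which is nonzero by Lemma~\ref{lem:minimal}.
\end{proof}

\begin{remark}
As a check, take $(g,n)=(1,1)$. Equation~\eqref{eq:Ups} gives $\Upsilon_{1,1}(e_0)=(m^2-1)\kappa_1/(mc_1)$, so the polar part of $\hat b_{1,1}(k)$ is $(m^2-1)/(24m(mk-1))$. By (ii), its leading term is $(m-1)k/24$. Both agree with
\[
\hat b_{1,1}(k)=\frac{m(k-1)((m-1)k-2)}{24(mk-1)},
\]
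which follows from the closed formula used in Lemma~\ref{lem:minimal}.
\end{remark}

\appendix
\section{Around Stirling's expansion}\label{sec:app}

We write the relevant coefficient of~\eqref{eq:gamma} as an integral along a curve on which $E_k$ has constant argument. The integrand then has constant sign.

\begin{proposition}\label{prop:app}
Let $j\geq1$, $m\nmid j$, $k=j/m$, and $h=\lfloor j/2\rfloor+1$. Then $\gamma_h(k)\neq0$.
\end{proposition}

\begin{proof}
The function $E_k$ is holomorphic for $\operatorname{Re}N>-(1+k)/2$, and its zeros are real. Write $N=v+\ii w$ and consider the half-strip $|v|\le1/2$, $w>0$. Let $L$ be the branch of $\log E_k$ there with $L-k\log N\to0$ as $w\to\infty$, and put $\vartheta=\operatorname{Im}L-\pi k/2$. We have
\begin{equation}
L'(N)=\sum_{i\geq0}\Bigl(\frac1{N+i+\frac{1-k}2}-\frac1{N+i+\frac{1+k}2}\Bigr).
\end{equation}
Since $|v+i+\frac{1-k}2|\le v+i+\frac{1+k}2$, with strict inequality for $i\geq1$, we get $\partial_v\vartheta=\operatorname{Im}L'<0$.

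The reflection formula gives $E_k(\ii w)=\pi^{-1}|\Gamma(\frac{1+k}2+\ii w)|^2\cos\pi(\frac k2-\ii w)$. We also have $E_k(N\pm\frac12)=(N\pm\frac k2)E_{k-1}(N)$. With $q=e^{-2\pi w}$, these identities yield
\begin{equation}
\vartheta(\ii w)=\arg(1+qe^{-\ii\pi k}),\qquad
\vartheta(\pm\tfrac12+\ii w)=\mp\arctan\frac k{2w}+\arg(1-qe^{-\ii\pi k}).
\end{equation}
The last argument has absolute value at most $\arctan\frac{q|\sin\pi k|}{1-q}<\arctan\frac k{2w}$. So for each $w>0$ there is a unique $v(w)\in(-\frac12,\frac12)$ at which $\vartheta=0$, and it depends smoothly on $w$. Since $k\notin\Z$, we have $\vartheta(\ii w)\ne0$, so $v(w)$ has constant sign. Since $L'\sim k/N$, we have $v(w)=O(we^{-2\pi w})$ as $w\to\infty$.

On the curve $N(w)=v(w)+\ii w$ we have $E_k^m=\ii^j\rho(w)$ with $\rho>0$. Along it $dL/dw$ is real and $1=\operatorname{Im}(dN/dw)=(dL/dw)\operatorname{Im}(1/L')$, so $\rho$ is strictly increasing. As $w\to0$, every limit point of the curve is a zero of $E_k$. Indeed, at any other real point $\operatorname{Im}L$ tends to an element of $\pi\Z$, and $k/2\notin\Z$. Thus $\rho\to0$ as $w\to0$.

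Let $c=2h-1-j\in\{0,1\}$, and let $\Lambda$ be a primitive of $N^cE_k^m$ that is real on the real axis. Uniformly in $\operatorname{Re}N\geq-1/2$ we have $N^cE_k^m=\sum_{i\le h}\gamma_i(k)N^{2h-1-2i}+O(N^{-3})$. Hence
\begin{equation}
\Lambda(N)=(\text{an even real polynomial in }N)+\gamma_h(k)\log N+o(1).
\end{equation}
Along the curve, $\operatorname{Im}\Lambda$ therefore tends to $0$ as $w\to0$ and to $\pi\gamma_h(k)/2$ as $w\to\infty$. Since $j+c$ is odd, we have $d\operatorname{Im}\Lambda=\pm\rho\,d(vw^c)$ on the curve. Integrating by parts, with vanishing boundary terms, we obtain
\begin{equation}
\frac\pi2\,\gamma_h(k)=\mp\int_0^\infty v(w)\,w^c\,\rho'(w)\,dw\neq0.\qedhere
\end{equation}
\end{proof}

\end{document}
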